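# Global large solutions of the two-dimensional compressible Navier–Stokes equations with bulk viscosity ρ/(log ρ)^a

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lei and Song proved global existence of large strong solutions to the heat-conducting compressible Navier–Stokes equations in $\mathbb R^2$, with vacuum at infinity and conductivity $\kappa_0\theta^\alpha$. Their Osgood condition on the bulk viscosity admits $\rho/\log\log\rho$ but excludes $\rho/(\log\rho)^a$ for every $a>0$. We prove their conclusion for $\rho/(\log\rho)^a$ whenever $0<a<\min\{1/2,\,1-1/\alpha\}$, and we also lower their threshold for every $\alpha<1$. For the barotropic system we obtain every $a<1/2$. The main step is an estimate for the signed time integral of the effective viscous flux along one particle path.

## 1. Introduction

We consider in $\mathbb R^2$

$$\rho_t+\operatorname{div}(\rho u)=0,\qquad \rho\dot u=\mu\Delta u+\nabla\big((\mu+\lambda(\rho))\operatorname{div}u\big)-\nabla P, \tag{1.1}$$

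where $\dot f=f_t+u\cdot\nabla f$ and $\mu>0$. In the *barotropic system*, $P=\rho^\gamma$ with $\gamma>1$. In the *heat-conducting system*,

$$P=\rho\theta,\qquad c_v\rho\dot\theta-\operatorname{div}(\kappa\nabla\theta)=Q-P\operatorname{div}u,\qquad \kappa=\kappa_0\theta^\alpha, \tag{1.2}$$

with $c_v,\kappa_0,\alpha>0$ and $Q=\frac\mu2|\nabla u+\nabla u^\top|^2+\lambda(\operatorname{div}u)^2$.

Put $h=2\mu+\lambda$, $L(r)=\log(e+r)$ and $\Lambda(r)=\int_1^rh(s)\,ds/s$. As in [LS], we assume

$$\lambda\in C^1([0,\infty))\cap C^2((0,\infty)),\qquad \lambda\ge0,\qquad r|\lambda'(r)|\le Ch(r). \tag{1.3}$$

Let $\bar x=(e+|x|^2)^{1/2}\log^{1+\eta_0}(e+|x|^2)$ with $\eta_0>0$. For some $a_0>1$ and $q>2$, the data satisfy

$$0\le\rho_0\not\equiv0,\qquad \bar x^{a_0}\rho_0\in L^1\cap H^1\cap W^{1,q},\qquad \sqrt{\rho_0}u_0,\ \nabla u_0\in L^2. \tag{1.4}$$

For the heat-conducting system we add the remaining hypotheses of [LS]:

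$$\begin{gathered}\nabla^2u_0,\ \sqrt{\rho_0}\theta_0,\ \nabla\theta_0,\ \nabla\theta_0^{1+\alpha}\in L^2,\qquad \inf\theta_0>0,\\ \mu\Delta u_0+\nabla\big((\mu+\lambda(\rho_0))\operatorname{div}u_0\big)-\nabla(\rho_0\theta_0)\in\sqrt{\rho_0}\,L^2.\end{gathered} \tag{1.5}$$

### Previous results

For the barotropic system with $\lambda=\rho^\beta$, large-data global existence was proved by Vaigant and Kazhikhov [VK] for $\beta>3$ and by Huang and Li [HL] for $\beta>4/3$. Fan, Jiang, Li and Lü [FJLL] reached $\lambda=\rho L(\rho)^d$ with $d>1/2$. The law $\lambda=\rho$ was treated by Li, Liang and Ye [LLY] in $\mathbb R^2$ and by Fan, Huang and Lei [FHL] on the torus.

For the heat-conducting system, the best result we know is [LS, Theorem 1.1]. It gives a unique global strong solution in four cases.

- **(A)** $\alpha>1$ and $h\ge cr/D(r)$, where $D$ is nondecreasing, $D\le CL^{\beta_D}$ with $\beta_D<1/2$, and $\int^\infty dr/(rLD)=\infty$.
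- **(B)** $\alpha>1$, $h\ge rL^{-o(1)}$, and $\int^\infty\Lambda\,dr/(r^2L)=\infty$.
- **(C)** $h\ge crL^d$ with $0\le d<1$, and $\alpha\ge2(1-d)/(2+d)$.
- **(D)** $\alpha=1$, under a stronger divergence condition that still admits $r/\log\log r$.

The companion paper [LS2] treats other domains. It also permits a factor $(1+r)^{-\varepsilon}$, but $\varepsilon$ depends on the data. None of these results covers a fixed law $r/L(r)^a$, $a>0$, for arbitrary data.

### New results

**Theorem 1.** *Let $\lambda$ satisfy (1.3) and*

$$h(r)\ge c\,rL(r)^d\quad(r\ge0),\qquad -\tfrac12<d<1. \tag{1.6}$$

*Suppose that*

$$\alpha>\frac{1-d_+}{1+d},\qquad d_+=\max\{d,0\}. \tag{1.7}$$

*Then for all data satisfying (1.4)–(1.5), the heat-conducting system has a unique global strong solution, with all the regularity and conservation properties stated in [LS, Theorem 1.1].*

**Theorem 2.** *Assume (1.3), (1.6), and (1.4) with $a_0<2$. For every $\gamma>1$, the barotropic system has a unique global strong solution, in the finite-time regularity class of [FJLL, Theorem 1.2].*

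For $\lambda=\rho L(\rho)^d$ the comparison is as follows.

| System | Previously | Here |
|---|---|---|
| $\alpha\ge2$ | $d\ge0$ | $d>-1/2$ |
| $1<\alpha<2$ | $d\ge0$ | $d>-(1-1/\alpha)$ |
| $0<\alpha<1$ | $d\ge\frac{2(1-\alpha)}{2+\alpha}$ | $d>\frac{1-\alpha}{1+\alpha}$ |
| barotropic | $d=0$ or $d>1/2$ | $d>-1/2$ |

In particular, the divergence condition can be deleted from (B). It can also be deleted from (A) whenever $\beta_D<1-1/\alpha$, hence always when $\alpha\ge2$. We obtain nothing new at $\alpha=1$, and we do not claim that the exponent $-1/2$ is optimal.

### Method

Let $G=h\operatorname{div}u-P$ be the effective viscous flux. Along a particle path $X$ we have $\frac d{dt}\Lambda(\rho)\le-G$. As in [FJLL, LS], we charge each doubling of the maximal density $R$ to the dissipation. Those papers estimate $\int\|G\|_\infty dt$ at the cost of a factor $R\log R$, which produces the divergence conditions above.

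We estimate the signed integral $\int G(t,X(t))\,dt$ instead, and the factor becomes $R(\log R)^{1/2}(\log\log R)^3$. At each spatial scale we split $u$ by a resolvent of the Lamé operator in $L^2(\rho\,dx)$. The high-frequency part is integrated by parts in time, and the errors are summed over scales by almost orthogonality. This argument uses no higher-order estimate for the temperature.

## 2. Reduction and tools

### 2.1 Reduction to a density bound

We use the following special cases of [LS, Theorem 1.1 and Lemma 2.1] and [FJLL, Theorem 1.2]. If (1.3) holds and $\lambda(r)\ge r^2$ for large $r$, then each of the two problems has a global strong solution, unique on every finite time interval.

Write $W=(1+|x|^2)^{1/2}$ and $\omega=\operatorname{curl}u$. These solutions satisfy the mass and energy identities, and on finite intervals

$$\begin{gathered}\rho\in C_tW^{1,q},\quad W\rho\in L^\infty_tL^1,\quad \sqrt\rho u,\ \nabla u,\ P\in L^\infty_tL^2,\\ \nabla u\in L^1_tW^{1,q},\quad \sqrt\rho\dot u\in L^2_tL^2,\quad G,\omega\in L^1_tW^{1,q}_{\rm loc}.\end{gathered}$$

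In the heat-conducting case, also $\theta^{-1}\in L^\infty$, $\nabla\theta^{1+\alpha}\in L^\infty_tL^2\cap L^2_tH^1$ and $\sqrt\rho\dot\theta\in L^2_tL^2$.

Apply these results to $\lambda_N(r)=\lambda(r)+(r-N)_+^3$, with $N>\|\rho_0\|_\infty$. The resulting solution solves the original problem as long as $\rho\le N$. It therefore suffices to prove the following.

> Fix $T$. Every solution of the original problem on $[0,T_*]$, $T_*\le T$, with the above regularity satisfies $\rho\le C$, with $C$ independent of $T_*$.

Indeed, taking $N>C$ then gives existence on $[0,T]$. Two strong solutions on $[0,T]$ have bounded densities, so they solve the same $\lambda_N$-problem and coincide.

From now on, constants and the symbols $\lesssim,\asymp$ depend only on $T$, the data and the coefficients.

### 2.2 An abstract criterion

Write

$$\langle y,z\rangle=\int\rho\,y\cdot z,\qquad \|z\|_\rho^2=\langle z,z\rangle,\qquad |f|_*^2=\int\frac{f^2}h,$$

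$$\mathsf Dz=(\operatorname{div}z,\operatorname{curl}z),\qquad H=\operatorname{diag}(h,\mu),\qquad a(y,z)=\int H\mathsf Dy\cdot\mathsf Dz.$$

Then $a(z):=a(z,z)\ge\mu\|\nabla z\|_2^2$. Let $V=\{z\in H^1_{\rm loc}:\nabla z\in L^2\}$, with $\|z\|_V^2=\|z\|_\rho^2+\|\nabla z\|_2^2$. Truncation and logarithmic cutoffs show that $C_c^\infty$ is dense in $V$. The momentum equation $\rho\dot u=\nabla G+\mu\nabla^\perp\omega$ thus gives

$$\langle\dot u,z\rangle=-a(u,z)+\int P\operatorname{div}z\qquad(z\in V). \tag{2.1}$$

Set $B^2=1+a(u)+|P|_*^2$.

**Proposition 3.** *Assume (1.3), (1.6) and the following two hypotheses.*

**(H1)** $\displaystyle\sup_t\int\rho\,(W+L(\rho)+|u|^2)+\int_0^{T_*}B^2dt\lesssim1.$

**(H2)** *There are constants $0<c_0\le1\le C_0$ with this property. If $R$ is large, $\rho\le R$ on $[0,\tau]$, and $k\ge(\log R)^2$, then there is a function $0\le\vartheta\le2k$, absolutely continuous along the flow, such that*

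$$\int_0^\tau|P-\rho\vartheta|_*^2\,dt\lesssim k^{-c_0},\qquad \int_0^\tau\|\dot\vartheta\|_\rho\,dt\lesssim\sqrt R\,k^{C_0}.$$

*Then $\rho\lesssim1$ on $[0,T_*]$.*

Sections 3 and 4 prove the proposition. Sections 5 and 6 verify its hypotheses for the two systems.

### 2.3 Tools

**Weighted inequalities.** Let $z_0$ be the mean of $z$ over the unit square. The weighted Trudinger inequality [LS, proof of Lemma 2.4] states that

$$\int W^{-3}\exp\big(c|z-z_0|^2/\|\nabla z\|_2^2\big)\lesssim1.$$

Suppose $\int\rho(W+L(\rho))\lesssim1$. The inequality $xy\le x\log(e+x)+e^y$ gives $\|z-z_0\|_\rho\lesssim\|\nabla z\|_2$. Hence $|z_0|\lesssim\|z\|_V$. Moreover, $\|z\|_V\lesssim\|\nabla z\|_2$ if $z$ vanishes on a set carrying half the mass. In the same way, for $f\ge0$, $m>0$ and $p\ge2$,

$$\int f|z|^2\lesssim\|z\|_V^2\Big(m+\int f\log\big(e+fW^3/m\big)\Big),\qquad \|W^{-3/p}z\|_p\lesssim\sqrt p\,\|z\|_V. \tag{2.2}$$

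Let $\rho\le R$ with $R\ge1$, and let $\mathcal B$ be any disc of radius $r\le1$. Take $f=\rho1_{\mathcal B}$ and $m=Rr^2$, and use $\log W\le\log r^{-2}+r^2W$. This gives

$$\|z1_{\mathcal B}\|_\rho^2\lesssim Rr^2\log(e/r)\,\|z\|_V^2. \tag{2.3}$$

**Differentiation along the flow.** The flow of $u$ is bi-Lipschitz and transports $\rho\,dx$. Put $\{f,g\}=\partial_1f\partial_2g-\partial_2f\partial_1g$ and

$$\mathcal J(z)=\big(\{u^1,z^2\}+\{z^1,u^2\},\ \{z^1,u^1\}+\{z^2,u^2\}\big).$$

If $\dot z=0$, direct computation gives $(\mathsf Dz)^{\displaystyle\cdot}=\mathcal J(z)-(\operatorname{div}u)\mathsf Dz$. After pulling back by the flow, $\langle\cdot,\cdot\rangle$ is constant in time, and $a$ has derivative

$$\dot a(y,z)=\int\Big(H\mathsf Dy\cdot\mathcal J(z)+H\mathsf Dz\cdot\mathcal J(y)-(\operatorname{div}u)\,\tilde H\mathsf Dy\cdot\mathsf Dz\Big). \tag{2.4}$$

Here $\tilde H=\operatorname{diag}(h+\rho h',\mu)$, and $|\tilde H|\lesssim H$ entrywise.

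Since $\nabla u\in L^1_tL^\infty$, the pulled-back forms are absolutely continuous in operator norm. The solutions of the variational problems below are therefore absolutely continuous in $V$, and their equations may be differentiated almost everywhere.

**Div–curl estimates.** The Hardy space bound for Jacobians [CLMS] gives

$$\Big|\int Y\cdot\mathcal J(z)\Big|\lesssim B\,\|Y\|_{BMO}\|\nabla z\|_2. \tag{2.5}$$

Suppose $Y\in L^2$ and $\int Y\cdot\mathsf Dz=\int f\cdot z$ for all test fields $z$. Then $\nabla Y^1+\nabla^\perp Y^2=-f$. The Calderón–Zygmund and Poincaré inequalities give

$$\|\nabla Y\|_2=\|f\|_2,\qquad \|Y\|_{BMO}\lesssim\|f\|_{L^{2,\infty}}. \tag{2.6}$$

**Summation.** We use a form of the classical Rademacher–Menshov argument.

**Lemma 4.** *Let $y_0,\dots,y_{m-1}$ lie in a Hilbert space. Suppose $\|y_0\|^2+\sum_l\|y_{k_{l+1}}-y_{k_l}\|^2\le A^2$ for all increasing sequences $(k_l)$.*

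*(a) If linear functionals $x_k$ satisfy $\|\sum_{k\in\mathcal I}x_k\|\le A'|\mathcal I|^{1/2}$ for every interval of indices $\mathcal I$, then $|\sum_kx_k(y_k)|\lesssim AA'\sqrt m\log(2m)$.*

*(b) If the space is $L^2$, then $\|\max_k|y_k|\|_2\lesssim A\log(2m)$.*

*Proof.* Let $k(p)$ be $k$ rounded down to a multiple of $2^p$. Then $y_k=y_0+\sum_p(y_{k(p)}-y_{k(p+1)})$, with $O(\log 2m)$ values of $p$. For fixed $p$, the difference is constant on blocks of length $2^p$, and the squared norms of these constants sum to at most $A^2$. Apply Cauchy–Schwarz over the blocks for (a), and bound the maximum by the square sum for (b). ∎

## 3. High-frequency energies

### 3.1 Choice of a density level

Let $\varrho(t)=\sup_{s\le t}\|\rho(s)\|_\infty$, and let $t_n$ be the first time at which $\varrho=2^n$. Suppose that $t_{2n_0}$ exists for a large $n_0$. We have

$$\sum_{n=n_0}^{2n_0}2^{-n}\int_0^{t_n}\varrho B^2\,dt\le2\int_0^{T_*}B^2\,dt\lesssim1.$$

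So some $n\in[n_0,2n_0]$ satisfies $\int_0^{t_n}\varrho B^2\lesssim2^n/n$. Fix this $n$, and put $R=2^n$, $I=[t_{n-1},t_n]$ and $\Gamma=(R+n\varrho)B^2$. Then

$$\int_0^{t_n}\Gamma\,dt\lesssim R,\qquad \int_IB^2\,dt\lesssim\frac1n. \tag{3.1}$$

We shall prove that every particle path satisfies

$$\Big|\int_IG(t,X(t))\,dt\Big|\lesssim Rn^{-1/2}\log^3n. \tag{3.2}$$

This implies Proposition 3. Indeed, choose a path with $\rho(t_n,X(t_n))=R$. Since $\frac d{dt}\Lambda(\rho)=-G-P\le-G$,

$$Rn^d\lesssim\Lambda(R)-\Lambda(R/2)\lesssim Rn^{-1/2}\log^3n.$$

As $d>-1/2$, this bounds $n_0$.

We now work on $[0,t_n]$, with $n$ large. There $\rho/h\lesssim n$, and (1.3) gives $h\le R^b$ for a fixed integer $b$.

**Lemma 5.** *Let $Y\in H^1(\mathbb R^2;\mathbb R^2)$ and $p=|H^{-1/2}Y|$. Then*

$$\|Y\|_n\lesssim\sqrt n\,\|p\|_2^{2/n}\|\nabla Y\|_2^{1-2/n},\qquad \|p\|_4^2\lesssim\sqrt n\,\|p\|_2\|\nabla Y\|_2. \tag{3.3}$$

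*If $\|p\|_2\le\ell N$ and $\|\nabla Y\|_2\le N$, then for a suitable $C$,*

$$\|(p-C\sqrt nN)_+\|_4\lesssim R^{-b-1}\sqrt\ell\,N,\qquad \|p\|_4\lesssim R^b\sqrt\ell\,N. \tag{3.4}$$

*For the last bound, $\|Y\|_{BMO}\le N$ may replace the gradient assumption.*

*Proof.* We follow [HL, FJLL] for (3.3). The first bound is the Gagliardo–Nirenberg inequality with constant $C\sqrt n$, together with $\|Y\|_2\le R^{b/2}\|p\|_2$ and $R^{1/n}=2$. Interpolating $p\lesssim|Y|$ between $L^2$ and $L^n$ gives the second.

Next, $\|p\|_n\le C_1\sqrt n\,\ell^{2/n}N$. With $A=2^{4b+5}C_1\sqrt nN$,

$$\int_{p>A}p^4\le A^{4-n}\|p\|_n^n\le A^4R^{-4b-5}\ell^2.$$

The last bound follows from $\|Y\|_4^2\lesssim\|Y\|_2\|Y\|_{BMO}$. ∎

### 3.2 Resolvents

For integers $j\ge j_0:=-bn$, set

$$r_j=2^{-j},\qquad \ell_j=r_j/n^2,\qquad \sigma_j=R\ell_j^2.$$

Define $J_jy\in V$ by $\langle J_jy,z\rangle+\sigma_ja(J_jy,z)=\langle y,z\rangle$ for all $z\in V$. Put

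$$u_j=J_ju,\qquad w_j=u-u_j,\qquad e_j=\|w_j\|_\rho^2+\sigma_ja(u_j).$$

Since $e_j=\min_z\{\|u-z\|_\rho^2+\sigma_ja(z)\}$, the sequence $e_j$ is nonincreasing and $e_j/\sigma_j$ is nondecreasing. Also $e_j\lesssim\min(1,\sigma_jB^2)$.

Give $V$ the inner product $\langle\cdot,\cdot\rangle+a$, and let $0\le S\le1$ be the operator representing $\langle\cdot,\cdot\rangle$. Then $J_j=m_j(S)$, where $m_j(x)=x/(x+\sigma_j(1-x))\in[0,1]$ is nondecreasing in $j$. For $y\in V$ and $k_0<k_1<\cdots$, the spectral theorem gives

$$\sum_l\|(J_{k_{l+1}}-J_{k_l})y\|_\rho^2\le\|(1-J_{k_0})y\|_\rho^2\le\|y\|_\rho^2,\qquad \sum_la\big((J_{k_{l+1}}-J_{k_l})y\big)\le a(y). \tag{3.5}$$

Moreover, $x(1-m_j)^2/\sigma_j=(1-x)m_j(1-m_j)$ and $\sum_jm_j(1-m_j)\lesssim1$. Hence

$$\sum_j\|w_j\|_\rho^2/\sigma_j\lesssim B^2. \tag{3.6}$$

### 3.3 Evolution of the energies

Let $j_1$ be the first index with $\sigma_{j_1}\le1/R$. Then $n/2\le j_1\le n$, and $4^{-j}\le\sigma_j\le2^{-j}$ for $j\ge j_1$. All indices in this subsection are at least $j_1$.

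Put $\epsilon=1/(100C_0)$ and $\beta=c_0\epsilon/2$. Apply (H2) with $k=\max(R^2,1/\sigma_j)^\epsilon$, using the same function for equal values of $k$. Since $\sigma_j^{-\epsilon}\le k\le\sigma_j^{-2\epsilon}$, we obtain $P_j=\rho\vartheta_j$ with

$$0\le\vartheta_j\le2\sigma_j^{-1/50},\qquad \int_0^{t_n}|P-P_j|_*^2\lesssim\sigma_j^{2\beta},\qquad \int_0^{t_n}\|\dot\vartheta_j\|_\rho\lesssim\sqrt R\,\sigma_j^{-1/50}. \tag{3.7}$$

Until the end of Section 4, we add $|P-P_{j_1}|_*^2$ to $B^2$. This preserves (3.1), and now $|P_{j_1}|_*\lesssim B$. Define

$$E_j=\sigma_j+\frac{\sigma_j^\beta}R+\min_{z\in V}\Big\{\|u-z\|_\rho^2+\sigma_j\Big(a(z)-2\int P_j\operatorname{div}z+2|P_j|_*^2\Big)\Big\},\qquad y_j=RE_j.$$

The expression in parentheses is comparable to $a(z)+|P_j|_*^2$. If $\sigma_j\ge R^{-2}$, then $P_j=P_{j_1}$. Otherwise $\sigma_j(|P_j|_*^2+|P_{j_1}|_*^2)\lesssim n\sigma_j^{24/25}\lesssim\sigma_j^\beta/R$. Thus

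$$E_j\asymp e_j+\sigma_j(1+|P_{j_1}|_*^2)+\sigma_j^\beta/R.$$

In particular,

$$e_j\lesssim E_j\lesssim\min(1,\sigma_jB^2)+\frac{\sigma_j^\beta}R,\qquad E_l\lesssim E_j\ \ (l\ge j-2),\qquad E_j(0)\lesssim\sigma_j^\beta. \tag{3.8}$$

Let $z_j$ be the minimizer, and put

$$v_j=u-z_j,\qquad Y_j=H\mathsf Dz_j-(P_j,0),$$

$$D_j=a(v_j)+\frac{\|v_j\|_\rho^2}{\sigma_j}+|P-P_j|_*^2,\qquad \nu_j=\frac{D_j}{E_j}.$$

The Euler–Lagrange equation is $\sigma_j\int Y_j\cdot\mathsf Dz=\langle v_j,z\rangle$. With (2.6) and (2.1), it gives

$$\|\nabla Y_j\|_2\le\frac{\sqrt\varrho\,\|v_j\|_\rho}{\sigma_j},\qquad \langle\dot u,z\rangle=-a(v_j,z)-\frac{\langle v_j,z\rangle}{\sigma_j}+\int(P-P_j)\operatorname{div}z. \tag{3.9}$$

**Lemma 6.** *There are $g_j\ge0$ with $\int_0^{t_n}g_j\lesssim R\sigma_j^\beta$ such that*

$$(\log E_j)'+\nu_j\le C\min\big(\Gamma,\sqrt{\Gamma/\sigma_j}\big)+g_j. \tag{3.10}$$

*Proof.* We omit the index except on $P_j$. By minimality, $E'$ may be computed with $z$ transported by the flow. By (2.4),

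$$\begin{aligned}E'\le{}&2\langle\dot u,v\rangle+2\sigma\int Y\cdot\mathcal J(z)+C\sigma\int|\operatorname{div}u|\,|H^{-1/2}Y|^2\\&+C\sigma\int|\operatorname{div}u|\frac{P_j^2}h+C\sigma\int\rho|\dot\vartheta|\Big(|\operatorname{div}z|+\frac{P_j}h\Big).\end{aligned}$$

By (3.9), the first term is at most $-D-\|v\|_\rho^2/\sigma+2|P-P_j|_*^2$.

We have $a(z)+\|H^{-1/2}Y\|_2^2+|P_j|_*^2\lesssim E/\sigma$. By (2.5), (3.3) and (3.9), the next two terms are at most

$$C\sqrt{\Gamma E/\sigma}\,\|v\|_\rho\le\|v\|_\rho^2/\sigma+CE\min\big(\Gamma,\sqrt{\Gamma/\sigma}\big).$$

Here we used either Young's inequality or $\|v\|_\rho^2\le E$.

The last two terms are $\lesssim n\sqrt R\,\sigma^{24/25}B+\sqrt{n\sigma E}\,\|\dot\vartheta\|_\rho$. Divide by $E$, which is at least $\sigma^\beta/R$ and at least $\sigma^{(1+\beta)/2}R^{-1/2}$. We obtain (3.10) with

$$g\lesssim R\sigma^{-\beta}|P-P_j|_*^2+\sigma^{(1-\beta)/2}\big(nR\sigma^{-1/25}B+\sqrt{nR}\,\|\dot\vartheta\|_\rho\big).$$

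The bound on $\int g$ follows from (3.7) and $n\lesssim\sigma^{-1/10}$. ∎

**Lemma 7.** *The following bounds hold on $[0,t_n]$.*

*(a) $E_j\le e^{CR}\sigma_j^\beta$ and $\int\nu_j\,dt\lesssim R$.*

*(b) $\sum_jE_j\lesssim R^{1-\beta}$.*

*(c) For $R^{-40}\le y\le1$,*

$$\int\sum_{j:\,y_j>y}\big(\nu_j+|(\log y_j)'|\big)\,dt\lesssim R\log(2/y).$$

*Proof.* For (a), integrate (3.10) and use $E_j(0)\lesssim\sigma_j^\beta\le RE_j(t)$.

For (b), multiply (3.10) by $E_j$ and sum. By (3.8),

$$\sum_jE_j\min\big(\Gamma,\sqrt{\Gamma/\sigma_j}\big)\lesssim B\sqrt\Gamma+\Gamma/R.$$

The integral of this is $O(\sqrt R)$, while $\sum_j\int E_jg_j\lesssim R^{1-\beta}$.

For (c), if $y_j>y$, then (3.8) gives $\sigma_j\Gamma\gtrsim y$ or $\sigma_j^\beta\gtrsim y$. Hence

$$\sum_{j:\,y_j>y}\min\big(\Gamma,\sqrt{\Gamma/\sigma_j}\big)\lesssim\Gamma\log(2/y).$$

Let $f_j=\log_+(y_j/y)$, so that $\sum_jf_j(0)\lesssim n^2$. Multiply (3.10) by $1_{y_j>y}$, sum and integrate. Since $f_j\ge0$, this bounds the terms $\nu_j$. Inequality (3.10) also bounds $\sum_j\int(f_j')_+$, and $\int|f_j'|\le f_j(0)+2\int(f_j')_+$. ∎

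### 3.4 A moving cutoff index

Put $y_*=n^{-10}$ and $\chi(x)=\min\{(x-1)_+,1\}$. Define

$$s(t)=j_1+\sum_{j\ge j_1}\chi\big(y_j(t)/y_*\big).$$

By Lemma 7, the sum is finite, $s$ is absolutely continuous, and

$$\int_I|s'|\,dt\lesssim R\log n. \tag{3.11}$$

Call an integer $i$ *active* at time $t$ if $|i-s(t)|\le1$. Since $y_j\ge R\sigma_j$, we have $s\ge j_1+2$.

Let $j_-$ be the first index with $y_{j_-}<2y_*$, and let $j_+$ be the last with $y_{j_+}>y_*$. Then $j_-\le s\le j_++1$. By (3.8) and Lemma 7(a), every active $i$ satisfies

$$y_j\gtrsim y_*\ \ (j_1\le j\le i),\qquad y_j\lesssim y_*\ \ (j\ge i),\qquad R\sigma_iB^2\gtrsim y_*,\qquad i\lesssim R. \tag{3.12}$$

## 4. The flux along a particle path

We now prove (3.2). Let $\chi_0$ be a smooth radial cutoff, equal to $1$ for $|x|\le1/2$ and to $0$ for $|x|\ge1$. Put

$$K^j=\frac{x-X}{2\pi|x-X|^2}\,\chi_0\Big(\frac{x-X}{r_j}\Big),\qquad K_j=K^j-K^{j+1}.$$

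Then $\operatorname{curl}K^j=0$ and $\operatorname{div}K^j=\delta_X-\phi_j$, with $\|\phi_j\|_2\lesssim1/r_j$. Since $\|G\|_2\lesssim R^{b/2}B$ and $r_{j_0}=R^b$,

$$G(t,X(t))=-\langle\dot u,K^{j_0}\rangle+O(B). \tag{4.1}$$

Write $\|z\|_{(j)}^2=\|z\|_\rho^2+\sigma_ja(z)$. For every interval of indices $\mathcal I$,

$$\Big\|\sum_{j\in\mathcal I}K_j\Big\|_\rho^2\lesssim R|\mathcal I|,\qquad |\langle z,K^j\rangle|\lesssim\sqrt{R\log n}\,\|z\|_{(j)}. \tag{4.2}$$

The first bound is immediate. For the second, Cauchy–Schwarz handles the region $\ell_j<|x-X|<r_j$. On the disc $\mathcal B$ of radius $\ell_j$ about $X$, let $\bar z$ be the mean of $z$ and let $m$ be the mass. The Sobolev–Poincaré inequality and $\rho\le R$ give

$$\int_{\mathcal B}\frac{\rho|z-\bar z|}{|x-X|}\lesssim R\ell_j\|\nabla z\|_2,\qquad \int_{\mathcal B}\frac\rho{|x-X|}\lesssim\sqrt{Rm},\qquad \sqrt m\,|\bar z|\lesssim\|z\|_\rho+\sqrt R\,\ell_j\|\nabla z\|_2.$$

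This proves (4.2). By duality,

$$\|J_jK_j\|_{(j)}\lesssim\sqrt R,\qquad \|J_jK^j\|_{(j)}\lesssim\sqrt{R\log n}. \tag{4.3}$$

### The basic identity

Let $K$ be $K_j$ or $K^j$. Differentiate the equation defining $u_j$ and test it with $J_jK$. This gives $\langle\dot u_j,K\rangle=\langle\dot u,J_jK\rangle-\sigma_j\dot a(u_j,J_jK)$. Consequently,

$$\langle\dot u,K\rangle=\frac d{dt}\langle w_j,K\rangle+\langle\dot u,J_jK\rangle-\sigma_j\dot a(u_j,J_jK)-\langle w_j,\dot K\rangle. \tag{4.4}$$

The singular kernel is allowed because $\rho\dot u\in L^1_tL^q_{\rm loc}$ and $|\dot K^j|\lesssim\|\nabla u\|_\infty/|x-X|$.

Apply (4.4) to each piece of $K^{j_0}=\sum_{j_0\le j<i}K_j+K^i$. We obtain

$$\langle\dot u,K^{j_0}\rangle=\psi_i'+\mathcal V_i-\mathcal G_i-\mathcal C_i,\qquad \psi_i=\sum_{j_0\le j<i}\langle w_j,K_j\rangle+\langle w_i,K^i\rangle.$$

Here $\mathcal V_i,\mathcal G_i,\mathcal C_i$ are the sums of the last three terms of (4.4), in that order.

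Multiply by $\pi_i=(1-|s-i|)_+$, sum over $i$, and integrate by parts in time. Since $\sum_i\pi_i=1$,

$$\begin{aligned}\Big|\int_I\langle\dot u,K^{j_0}\rangle\Big|\le{}&2\sup_{t,\ i\text{ active}}|\psi_i|+\int_I|s'|\,|\psi_{\lfloor s\rfloor+1}-\psi_{\lfloor s\rfloor}|\\&+\int_I\sum_i\pi_i\big(|\mathcal V_i|+|\mathcal G_i|+|\mathcal C_i|\big).\end{aligned} \tag{4.5}$$

We estimate these terms in turn. Throughout, $i$ is active.

### Step 1. The switching and boundary terms

By (4.2) and (3.12),

$$|\psi_{i+1}-\psi_i|=|\langle u_i-u_{i+1},K^{i+1}\rangle|\lesssim\sqrt{Re_i\log n}\lesssim\sqrt{y_*\log n}.$$

By (3.11), the second term of (4.5) is $O(R/n)$.

To bound $\psi_i$, let $m=\lceil R^{1-\beta/2}\rceil$. Lemma 7(b) and the monotonicity of $e_j$ give $\|w_m\|_\rho^2\le e_m\lesssim R^{-\beta/2}$. Apply Lemma 4(a), with (3.5) and (4.2), separately to the indices $j<m$ and $j\ge m$. Since $i\lesssim R$,

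$$\Big|\sum_{j<i}\langle w_j,K_j\rangle\Big|\lesssim n\sqrt{Rm}+nR\sqrt{e_m}\lesssim nR^{1-\beta/4}.$$

Also $|\langle w_i,K^i-K^{nR}\rangle|\lesssim\sqrt{e_i\,nR^2}\lesssim\sqrt{nR}$.

For $j\ge nR$, put $j'=\lceil j/2\rceil\ge i$ and write $w_i=w_{j'}+(u_{j'}-u_i)$. We have $\|u_{j'}-u_i\|_V\lesssim\sigma_{j'}^{-1/2}\lesssim2^{j/2}$. Lemma 7(a) and (2.3) give

$$|\langle w_i,K_j\rangle|\lesssim e^{CR}2^{-\beta j/4}+R\sqrt j\,2^{-j/2}.$$

The sum over $j\ge nR$ is $O(1)$. Thus $|\psi_i|\lesssim R/n$.

### Step 2. The term $\mathcal V_i$

By (2.1) and (4.3), the $j$-th term of $\mathcal V_i$ is $\lesssim B\sqrt{R\log n/\sigma_j}$. The terms with $R\sigma_jB^2\ge1$ therefore sum to $O(RB^2\sqrt{\log n})$.

By (3.12), only $O(\log n)$ indices remain. Each satisfies $j\ge j_1$, $y_j\gtrsim y_*$ and $E_j\lesssim\sigma_jB^2$. For these we use (3.9) in place of (2.1). The $j$-th term is then

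$$\lesssim\sqrt{D_jR\log n/\sigma_j}\lesssim\sqrt{\nu_jRB^2\log n}.$$

Hence

$$|\mathcal V_i|\lesssim RB^2\sqrt{\log n}+\log n\,\Big(RB^2\sum_{y_j>cy_*}\nu_j\Big)^{1/2}.$$

By (3.1) and Lemma 7(c), the integral of the right side over $I$ is $O(Rn^{-1/2}\log^2n)$.

### Step 3. The term $\mathcal G_i$

We claim that

$$|\mathcal G_i|\lesssim RB^2\sqrt n\log^3n. \tag{4.6}$$

For $j\le i$ put

$$B_j=\sqrt{e_j/\sigma_j},\qquad U_j=H\mathsf Du_j,\qquad p_j=|H^{-1/2}U_j|.$$

For $j<i$ put $\Xi_j=\sigma_jH\mathsf DJ_jK_j$ and $\xi_j=|H^{-1/2}\Xi_j|$. The resolvent equations read

$$\sigma_j\int U_j\cdot\mathsf Dz=\langle w_j,z\rangle,\qquad \int\Xi_j\cdot\mathsf Dz=\langle(1-J_j)K_j,z\rangle.$$

So (2.6) and (4.3) give

$$\|p_j\|_2\le B_j,\qquad \|\nabla U_j\|_2\le\frac{\|w_j\|_\rho}{\ell_j\sqrt{\sigma_j}}\le\frac{B_j}{\ell_j},\qquad \|\xi_j\|_2\lesssim R\ell_j,\qquad \|\nabla\Xi_j\|_2\lesssim R.$$

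Let $p_j^\flat=\min(p_j,C\sqrt nB_j/\ell_j)$ and $\xi_j^\flat=\min(\xi_j,C\sqrt nR)$. By (3.4), $\|p_j\xi_j-p_j^\flat\xi_j^\flat\|_2\lesssim B_j$. It follows from (2.4) and (2.5) that

$$\sigma_j\dot a(u_j,J_jK_j)=\int\Xi_j\cdot\mathcal J(u_j)+O\Big(RB\frac{\|w_j\|_\rho}{\sqrt{\sigma_j}}+BB_j+\int|\operatorname{div}u|\,p_j^\flat\xi_j^\flat\Big). \tag{4.7}$$

Using $\|p_j^\flat\|_\infty\|\xi_j\|_2$ in the last integral, we see that each term (4.7) is $O(R\sqrt n\,BB_j)$.

For the piece $K^i$, the corresponding $\Xi$ satisfies $\|\xi\|_2\lesssim R\ell_i\sqrt{\log n}$ and $\|\Xi\|_{BMO}\lesssim R\sqrt{\log n}$. This follows from (2.6), (4.3) and $\|\rho K^i\|_{L^{2,\infty}}\lesssim R$. The same calculation, truncating only $p_i$, bounds this piece by $CRB^2\sqrt{n\log n}$.

Since $B_j\lesssim\sigma_j^{-1/2}$, the terms with $\sigma_jB^2\ge1$ sum to $O(R\sqrt nB^2)$. By (3.12), the other indices $j<i$ form an interval $\mathcal N$ of length $O(n)$. By (3.6), the first two errors in (4.7) sum over $\mathcal N$ to $O(R\sqrt nB^2)$. Two sums remain.

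*The Jacobian terms.* Let $\mathcal I\subset\mathcal N$ be an interval and let $y=\sum_{\mathcal I}(1-J_j)K_j$. The operators $J_j$ are symmetric for $\langle\cdot,\cdot\rangle$. Lemma 4(a), (3.5) and (4.2) therefore give

$$\|y\|_\rho^2=\sum_{\mathcal I}\langle K_j,(1-J_j)y\rangle\lesssim\sqrt{R|\mathcal I|}\,\log n\,\|y\|_\rho.$$

By (2.6), $\|\sum_{\mathcal I}\Xi_j\|_{BMO}\lesssim R|\mathcal I|^{1/2}\log n$. Apply Lemma 4(a) again, now to the sequence $u_j$ with the norm $a(\cdot)^{1/2}$ modulo constants. Using (2.5) and (3.5), we get

$$\Big|\sum_{\mathcal N}\int\Xi_j\cdot\mathcal J(u_j)\Big|\lesssim RB^2\sqrt n\log^2n.$$

*The cubic terms.* Let $F=|\operatorname{div}u|+\max_{\mathcal N}p_j$. Lemma 4(b) and (3.5) give $\|F\|_2\lesssim B\log n$. For each $j$,

$$\int_{\{\ell_jF<B/n\}}|\operatorname{div}u|\,p_j^\flat\xi_j^\flat\le\frac B{n\ell_j}\|F\|_2\|\xi_j\|_2\lesssim\frac{RB\|F\|_2}n.$$

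These contributions sum to $O(RB^2\log n)$. At each point, the other indices satisfy

$$\sum_{j:\ \ell_jF\ge B/n}p_j^\flat\le\sum_{j:\ \ell_jF\ge B/n}\min\Big(F,\frac{C\sqrt nB}{\ell_j}\Big)\lesssim F\log n.$$

Since $\xi_j^\flat\lesssim R\sqrt n$, they contribute at most $CR\sqrt n\log n\,\|F\|_2^2$.

This proves (4.6). By (3.1), the contribution of $\mathcal G_i$ to (4.5) is $O(Rn^{-1/2}\log^3n)$.

### Step 4. The term $\mathcal C_i$

Let $\mathcal B_l$ be the disc of radius $r_l$ about $X$, and put $A_l=\|\nabla u\|_{L^2(\mathcal B_l)}$. We have $\dot K_j=(u-u(X))\cdot\nabla K_j$. Poincaré's inequality and telescoping of means give $\|\dot K_j\|_2\lesssim r_j^{-1}\sum_{l\ge j}A_l$. Therefore

$$|\mathcal C_i|\lesssim\sum_{l\ge j_0}A_lM_l,\qquad M_l=\sum_{j_0\le j\le l}\frac{\sqrt R}{r_j}\,\|w_{\min(j,i)}1_{\mathcal B_j}\|_\rho.$$

Put $\bar B=\sqrt{y_*/(R\sigma_i)}\lesssim B$. For $j\le i$, the $j$-th summand of $M_l$ is at most $RB_j/n^2$. Moreover,

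$$B_j\lesssim\min\big(B_i,\sigma_j^{-1/2}\big)\lesssim\bar B\min(1,R\,2^{j-i}).$$

Thus $\sum_{l\le i}M_l\lesssim R\bar B$, and the indices $l\le i$ contribute $O(RB^2)$. Also $M_i\lesssim R\bar B/n=n^{-4}/r_i$.

For $j>i$, use either $Re_i\lesssim y_*$, or (2.3) with $\|w_i\|_V\lesssim B$. This gives

$$M_l\lesssim\min\big(n^{-4}r_l^{-1},\ Rl^2B\big)\qquad(l>i). \tag{4.8}$$

We next bound $A_l$ for $l>i$, using $u=v_l+z_l$. The Calderón–Zygmund constant in $L^n$ is $O(n)$, so

$$\|\nabla z_l\|_n\lesssim n\big(\|Y_l\|_n+\|P_l/h\|_n\big).$$

From the definitions, (3.7) and (3.9),

$$\|H^{-1/2}Y_l\|_2\lesssim B+\sqrt{D_l},\qquad r_l\|\nabla Y_l\|_2\le n^2\sqrt{D_l},\qquad \|P_l/h\|_n\lesssim nr_l^{-1/25}.$$

Hölder's inequality and (3.3) now give

$$A_l\lesssim\sqrt{D_l}+r_l^{1-2/n}\|\nabla z_l\|_n\lesssim n^4\big(B+\sqrt{D_l}\big)^{2/n}D_l^{1/2-1/n}+n^2r_l^{1/2}.$$

Use $B^{2/n}x^{1-2/n}\le N^{2/n}(B/N+x)$ with $N=Rl^5$. Since $l\ge n/2$, we obtain

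$$A_l\lesssim n^4\Big(l^{10/n}\sqrt{\nu_ly_l/R}+R^{-1/5}l^{-4}B\Big). \tag{4.9}$$

By (4.8), the second term in (4.9) contributes $O(RB^2)$. For the first term there are two cases.

*Indices with $y_l\le l^{-20}$.* The second bound in (4.8) shows that each contributes $\lesssim n^4l^{-7}\sqrt{\nu_lRB^2}$. Integrate over $I$ and sum over $l\ge n/2$. By Lemma 7(a), the result is $O(R/n^2)$.

*Indices $l>i$ with $y_l>l^{-20}$.* Lemma 7(a) gives $l\le R^2$. Hence $l^{10/n}\lesssim1$ and $y_l>R^{-40}$. Since $\sigma_l^\beta\le2^{-\beta l}$ is negligible compared with $l^{-20}$, (3.8) and (3.12) give $y_l\lesssim\min(1,R\sigma_lB^2)$. In particular $R\sigma_lB^2\gtrsim R^{-40}$. Summing over these indices,

$$\sum y_l/\sigma_l\lesssim\sum\min(\sigma_l^{-1},RB^2)\lesssim nRB^2.$$

By the first bound in (4.8), their contribution is

$$\lesssim n^{-2}\sum\sqrt{\nu_ly_l/\sigma_l}\lesssim n^{-2}\Big(nRB^2\sum_{y_l>R^{-40}}\nu_l\Big)^{1/2}.$$

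By Lemma 7(c) and (3.1), its integral over $I$ is $O(Rn^{-3/2})$.

Thus $\mathcal C_i$ contributes $O(R/n)$ to (4.5). Steps 1–4 and (4.1) prove (3.2), and hence Proposition 3. ∎

## 5. Proof of Theorem 1

### Verification of (H1)

Mass and energy are conserved, and $\frac d{dt}\int\rho W\le\int\rho|u|\lesssim1$. The entropy $\int\rho(c_v\log\theta-\log\rho)$ is nondecreasing. Since $\log\theta\le\theta$ and $\rho\log_-\rho\le\rho W+e^{-W}$, we obtain, as in [LS, Lemma 3.1],

$$\sup_t\int\rho\,(W+L(\rho)+|u|^2+\theta)\lesssim1. \tag{5.1}$$

Put $\mathcal P(t)=1+\int_0^t|P|_*^2$. Taking $z=u$ in (2.1) gives $\int_0^ta(u)\lesssim\mathcal P(t)$. As $\int Q=a(u)$, also $\int_0^t\|Q-P\operatorname{div}u\|_1\lesssim\mathcal P(t)$. Testing (1.2) with $\min(\theta/l,1)$ therefore yields

$$\int_0^t\!\!\int_{\{\theta<l\}}\theta^\alpha|\nabla\theta|^2\lesssim l\,\mathcal P(t)\qquad(l>0). \tag{5.2}$$

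We refine [LS, Lemmas 3.3 and 3.5] by letting the temperature cutoff depend on the density. Write $L=L(\rho)$, and set

$$\varkappa=\frac{d+d_+}{1+d}<1,\qquad \delta=\alpha+\varkappa-1,\qquad \Omega_l=\{\theta>\max(l,L^{1+d})\}.$$

Condition (1.7) says exactly that $\delta>0$.

Let $z=(\theta^{1-\varkappa/2}-(l/2)^{1-\varkappa/2})_+$. For large $l$, (5.1) shows that $z$ vanishes on a set carrying half the mass. Summing (5.2) over dyadic temperature bands gives

$$\int_0^t\|z\|_V^2\lesssim\int_0^t\!\!\int_{\{\theta>l/2\}}\theta^{-\varkappa}|\nabla\theta|^2\lesssim l^{-\delta}\mathcal P(t).$$

On $\Omega_l$ we have $P^2/h\lesssim fz^2$, where $f=1_{\Omega_l}\rho L^{-d}\theta^\varkappa$. If $d\le0$, then $f\le\rho$. If $d>0$, then $f\le\rho\theta^\varkappa$ and $fL\le\rho\theta$. In both cases

$$f\log(e+fW^3)\lesssim\rho\,(L+\theta+W).$$

By (2.2) and (5.1),

$$\int_0^t\!\!\int_{\Omega_l}\frac{P^2}h\lesssim l^{-\delta}\mathcal P(t). \tag{5.3}$$

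Outside $\Omega_l$ we have $P^2/h\lesssim l^2\rho L^{2+d}$. Let $\mathcal M^2=\int\rho L^{2+d}$. The continuity equation and (1.6) give

$$|(\mathcal M^2)'|\lesssim\int\rho L^{1+d}|\operatorname{div}u|\lesssim\mathcal M\sqrt{a(u)}.$$

Hence $\mathcal M(t)^2\lesssim\mathcal P(t)$. Fix $l$ large enough to absorb (5.3). Then $\mathcal P(t)\lesssim1+\int_0^t\mathcal P$, and Gronwall's inequality gives $\mathcal P\lesssim1$. This proves (H1).

### Verification of (H2)

Let $\rho\le R$ and $k\ge(\log R)^2$, with $R$ large. Then $L^{1+d}\le k$ and $\rho/h\lesssim k$.

Choose a $C^2$ function $0\le\varphi\le2k$ that equals the identity on $[1/k,k]$ and is constant on each of $[0,1/(2k)]$ and $[2k,\infty)$. We may require $0\le\varphi'\le1$ and $|\varphi''|\lesssim k$. Put $\Theta=\varphi(\theta)$. Since $|\theta-\Theta|\le1/k+\theta1_{\Omega_k}$, (5.3) gives

$$\int_0^\tau|P-\rho\Theta|_*^2\lesssim k^{-1}+k^{-\delta}.$$

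We have $c_v\rho\dot\Theta=\operatorname{div}F+g$, where

$$F=\kappa\varphi'\nabla\theta,\qquad g=\varphi'(Q-P\operatorname{div}u)-\kappa\varphi''|\nabla\theta|^2.$$

By (5.2),

$$\int_0^\tau\big(\|\nabla\Theta\|_2^2+\|F\|_2^2+\|g\|_1\big)\lesssim k^{\alpha+2}. \tag{5.4}$$

Set $\eta=k^{-\alpha-4}$, and let $\vartheta\in V$ minimize $\|\Theta-\vartheta\|_\rho^2+\eta\|\nabla\vartheta\|_2^2$. Truncation shows that $0\le\vartheta\le2k$. Comparison with $\Theta$ gives

$$\int_0^\tau|\rho(\Theta-\vartheta)|_*^2\lesssim k\eta\int_0^\tau\|\nabla\Theta\|_2^2\lesssim k^{-1}.$$

This proves the first bound in (H2).

For the second, let $\|\xi\|_\rho\le1$, and let $\zeta\in V$ solve $\rho\zeta-\eta\Delta\zeta=\rho\xi$. Then

$$\|\zeta\|_\rho\le1,\quad \|\nabla\zeta\|_2\le\eta^{-1/2},\quad \|\Delta\zeta\|_2\lesssim\frac{\sqrt R}\eta,\quad \|W^{1/2}\Delta\zeta\|_1\lesssim\frac1\eta,\quad \int\Delta\zeta=0.$$

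Hence $\|\nabla\zeta\|_4\lesssim R^{1/4}/\eta$. Since $\vartheta$ solves the same equation with $\xi=\Theta$, also $\|\nabla\vartheta\|_4\lesssim kR^{1/4}/\eta$.

Up to a constant, $\zeta(x)=\frac1{2\pi}\int\log\frac{|x-y|}{W(x)}\,\Delta\zeta(y)\,dy$. The kernel is bounded in absolute value by $C(1+\log W(y)+\log_-|x-y|)$. Together with $\|\zeta\|_\rho\le1$, this gives $\|\zeta\|_\infty\lesssim\sqrt R/\eta$.

Differentiate the weak equation for $\vartheta$ along the flow and test with $\zeta$. We find

$$|\langle\dot\vartheta,\xi\rangle|\le|\langle\dot\Theta,\zeta\rangle|+C\eta\int|\nabla u||\nabla\vartheta||\nabla\zeta|\lesssim\frac{\sqrt R}\eta\big(\|F\|_2+\|g\|_1+kB\big).$$

Take the supremum over $\xi$ and integrate, using (5.4). This proves (H2). Proposition 3 and Section 2.1 now give Theorem 1. ∎

## 6. Proof of Theorem 2

We may assume $d<0$. The energy identity and the continuity equation give

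$$\sup_t\int\big(\rho|u|^2+\rho^\gamma+\rho W\big)+\int_0^{T_*}a(u)\lesssim1.$$

It suffices to prove

$$\sup_t\|\rho\|_p\le C_p\qquad\text{for every }p<\infty. \tag{6.1}$$

Indeed, (H1) then follows. For (H2), take $\vartheta=\min(\rho^{\gamma-1},k)$. Then $|P-\rho\vartheta|_*^2\lesssim k^{-1}\int\rho^{3\gamma-1}$ and $\|\dot\vartheta\|_\rho\lesssim k\sqrt R\,B$.

The bound (6.1) is the barotropic form of [LS, Lemma 3.2]. We include a short proof. Let $\Psi=(-\Delta)^{-1}\operatorname{div}(\rho u)$. The Vaigant–Kazhikhov identity and the commutator theorem [CRW] give

$$(\Lambda(\rho)-\Psi)^{\displaystyle\cdot}+P=-F,\qquad F=\sum_{i,j}[u^i,\mathcal R_i\mathcal R_j](\rho u^j),\qquad \|F\|_p\le C_p\|\nabla u\|_2\|\rho u\|_p,$$

where the $\mathcal R_i$ are the Riesz transforms.

Fix $p_0\ge4$; constants may now depend on $p_0$. Put $N_p=e+\sup_t\|\rho\|_p$, which is finite. For $p_0\le p<p'\le p_0+1$, let

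$$m=8(p_0+1)^2\,\frac{\log N_{p'}}{p'-p},\qquad \tilde p=\frac{p(m-3)}{m-4p}.$$

Then $0\le\tilde p-p\le(p'-p)/\log N_{p'}$, so interpolation gives $\|\rho\|_{\tilde p}\lesssim1+\|\rho\|_p$. By Hölder's inequality and (2.2),

$$\|\rho u\|_p\le\|W^{-3/m}u\|_m\,\|\rho W\|_1^{3/m}\,\|\rho\|_{\tilde p}^{1-3/m}\lesssim\sqrt m\,\|u\|_V\,(1+\|\rho\|_p).$$

Let $Z=\int\rho(\Lambda(\rho)-\Psi)_+^{p-1}$. We have $\int_{\{\rho>e^m\}}\rho^p\le1$, and $\rho\lesssim m^{|d|}\Lambda(\rho)$ where $2\le\rho\le e^m$. The Hardy–Littlewood–Sobolev inequality gives $\|\Psi\|_{2p-2}\lesssim\|\rho\|_{p-1}^{1/2}\|u\|_\rho$. Hence $\int\rho|\Psi|^{p-1}\lesssim(1+\|\rho\|_p)^{(p+1)/2}$. Young's inequality now gives

$$(1+\|\rho\|_p)^p\lesssim m^{|d|(p-1)}(Z+m^C).$$

Since $P\ge0$,

$$Z'\lesssim\|F\|_p\,\|\rho\|_p^{\frac1{p-1}}Z^{\frac{p-2}{p-1}}\lesssim m^{1/2+|d|}\,\|u\|_V^2\,(Z+m^C).$$

Gronwall's inequality yields $\log N_p\lesssim m^{1/2+|d|}$. Because $1/2+|d|<1$, it follows that

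$$\log N_p\le\tfrac12\log N_{p'}+C(p'-p)^{-C}.$$

Iterate this along $p_k=p_0+1-\tau^k$, with $\tau<1$ sufficiently close to $1$. We obtain $N_{p_0}\lesssim1$. This proves (6.1) and Theorem 2. ∎
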